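\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{tm}{Theorem}
\newtheorem{crrr}{Corollary}

\newcommand{\smax}{s_{\max}}
\newcommand{\smin}{s_{\min}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\br}[1]{[\![#1]\!]}

\title{A short proof of Rasmussen's slice genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that Rasmussen's \(s\) is a knot
invariant satisfying \(|s(K)|\leq 2g_*(K)\). Lee's generators are recognized
by eigenvalues which can be read away from a Reidemeister move, so their images
under the move never have to be computed.
\end{abstract}

\maketitle

\section{Introduction}

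In \cite{Ras}, Rasmussen extracted an integer \(s(K)\) from Lee's deformation
\cite{Lee} of the Khovanov complex \cite{Kh} of a knot \(K\), and compared it
with the smooth slice genus \(g_*(K)\). The purpose of this paper is to give a
simpler proof of his main theorem.

\begin{tm}[Rasmussen]
\label{Thm:Main}
Every knot \(K\subset S^3\) satisfies \(|s(K)|\leq 2g_*(K)\).
\end{tm}

\noindent We prove it in the following form, which includes concordance
invariance.

\begin{tm}
\label{Thm:Cob}
If knots \(K_0\) and \(K_1\) are joined by a smooth, connected, orientable
cobordism of genus \(g\) in \(\R^3\times[0,1]\), then
\(|s(K_0)-s(K_1)|\leq 2g\).
\end{tm}

\noindent As in \cite{Ras}, a theorem of Kronheimer and Mrowka \cite{KM}
follows.

\begin{crrr}[The Milnor conjecture]
\label{Cor:Milnor}
For coprime \(a,b>0\), the torus knot \(T_{a,b}\) has
\(2g_*(T_{a,b})=(a-1)(b-1)\).
\end{crrr}

The laborious part of the original proof concerns the Reidemeister moves. It
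starts from the explicit chain maps of Khovanov and Lee, uses a spectral
sequence to see that they induce filtered isomorphisms, and then evaluates them
on Lee's generators. This last step splits into cases according to how the
strands are oriented and how they are connected outside the move. The later
treatments of Rasmussen \cite{RasClosed}, Sano \cite{Sano}, and Kim and Sano
\cite{KimSano} also follow the generators through the moves one at a time, and
they determine the scalars which appear. Lobb \cite{Lobb}, working with
\(sl(n)\), gets around the third move by an additional topological argument.
One can instead study cobordism maps by neck cutting, as Sarkar \cite{Sarkar}
and Zhuang \cite{Zhuang} do, but this takes the invariance theorem as input
and requires rearranging the cobordism.

Our proof omits the evaluation step altogether. Each point \(p\) of a diagram
gives an operator \(x_p\) on Lee's complex, and the generators are joint
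eigenvectors of these operators. They are already distinguished by the points
outside the disk in which a move takes place. Hence \emph{any} isomorphism
commuting with those operators preserves the generators up to scale. This frees
us from needing formulas for the isomorphisms, and their existence follows by
canceling identity maps, which visibly respects the filtration. We therefore
need no spectral sequence and no prior invariance theorem. Nor do we use mirror
duality, connected sums, or a normal form for cobordisms. The outside inputs
are the TQFT of a commutative Frobenius algebra and the description of isotopies
and cobordisms by moves on diagrams.

The tools have earlier sources, and our contribution is the shorter argument
assembled from them. The calculation of Lee's homology by edge colorings is
Wehrli's \cite{Wehrli}; see also Bar-Natan and Morrison \cite{BNM}, whose
passage from colorings to orientations we use. Decomposing by the eigenvalues
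of edge operators goes back to Gornik \cite{Gornik}, and the principle that
local maps respect such decompositions is familiar from work on functoriality,
for example \cite{ETW}. Canceling acyclic subcomplexes and quotients is the
method of \cite{Kh} and \cite{BN}, and the two sides of the third move are
reduced to a common complex in \cite{BNFast} and \cite{CMW}. Writing a
cobordism map as a sum over orientations is due to Rasmussen \cite{RasClosed}.

Section~\ref{Sec:Review} describes Lee's complex and contains the eigenvalue
argument. We define \(s\) in section~\ref{Sec:Def}, prove the two theorems in
section~\ref{Sec:Cob}, and deduce the corollary in section~\ref{Sec:Pos}. The
cancellations are carried out in section~\ref{Sec:Reid}.

We close with our conventions. Vector spaces are finite dimensional over
\(\Q\). The homological grading plays no role and is suppressed. A space with a
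grading \(q\) is filtered by the spans \(F^j\) of its homogeneous elements with
\(q\geq j\), and \(\{k\}\) raises \(q\) by \(k\). Subspaces and quotients, hence
also homology groups, carry the induced filtrations. For \(z\neq0\) we write
\(q(z)=\max\{j \mid z\in F^j\}\). A map has \emph{degree} \(k\) if it sends
each \(F^j\) into \(F^{j+k}\). A \emph{filtered isomorphism} is an isomorphism
which sends each \(F^j\) onto \(F^j\).

\section{Review of Lee homology}
\label{Sec:Review}

\subsection{The complex}
Let \(D\) be a link diagram in the plane with \(n\) numbered crossings. We view
it as a four-valent graph, counting a circle without crossings as an edge. Each
crossing has a \(0\)-resolution and a \(1\)-resolution; for a positive crossing,
the \(0\)-resolution is the oriented one. A vertex \(v\in\{0,1\}^n\) thus
determines a collection \(D_v\) of \(r\) disjoint circles. We give each circle a
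variable and put
\[
A(D_v)=\Q[x_1,\dots,x_r]/(x_1^2-1,\dots,x_r^2-1).
\]
If \(p\) is a point on an edge of \(D\), then \(x_p\) denotes the variable of
the circle through \(p\).

A saddle joining points \(p\) and \(p'\) induces a map \(\mu\). If it merges two
circles, \(\mu\) identifies their variables. If it splits a circle, then
\[
\mu(f)=(x_p+x_{p'})f,
\]
where the old variable in \(f\) may be read as either \(x_p\) or \(x_{p'}\). The
birth of a circle with variable \(x\) induces \(f\mapsto f\), and its death
induces \(f_0+xf_1\mapsto f_1\). These are the structure maps of the Frobenius
algebra \(\Q[x]/(x^2-1)\), so maps performed at disjoint places commute. (In the
notation of \cite{Ras}, \(\mathbf{v}_+=1\) and \(\mathbf{v}_-=x\).)

Let \(\br{D}=\bigoplus_v A(D_v)\), with differential given on \(A(D_v)\) by
\[
d=\sum_{i\,:\,v_i=0}(-1)^{v_1+\dots+v_{i-1}}\mu_i ,
\]
where \(\mu_i\) is the saddle at the \(i\)-th crossing. Renumbering the
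crossings gives an isomorphic complex, by a change of sign on some summands. A
product of \(k\) distinct variables in \(A(D_v)\) has grading \(q=r-2k+|v|\),
where \(|v|=\sum v_i\). Each term of \(d\) raises \(q\) by \(0\) or \(4\), so
\(\br{D}\) is a filtered complex. If \(D\) is oriented, with \(n_+\) positive
and \(n_-\) negative crossings, \emph{Lee's complex} is
\[
C(D)=\br{D}\{n_+-2n_-\}.
\]
We denote its homology by \(H(D)\). The given orientation enters only through
the shift. Below, \(o\) ranges over all orientations of the underlying link.

\subsection{Calculation of the homology}
A \emph{coloring} \(c\) assigns \(\pm1\) to each edge of \(D\). It \emph{fits}
\(v\) if it is constant on each circle of \(D_v\). Setting \(x_p=c(p)\)
identifies \(A(D_v)\) with the space of functions on the colorings which fit
\(v\). Let \(\delta_{v,c}\) be the indicator function of \(c\). For a saddle
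from \(D_v\) to \(D_{v'}\) joining \(p\) and \(p'\), the definition gives
\begin{equation}
\label{Eq:Saddle}
\mu(\delta_{v,c})=
\begin{cases}
\lambda\,\delta_{v',c} & \text{if } c(p)=c(p'),\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where \(\lambda=1\) for a merge and \(\lambda=2c(p)\) for a split. Thus
\(C(D)\) is the direct sum of the subcomplexes
\(C_c=\operatorname{span}\{\delta_{v,c}\mid c\text{ fits }v\}\).
Multiplication by \(x_p\) is the scalar \(c(p)\) on \(C_c\), so it is a chain
map.

Shade the regions of \(D\) in checkerboard fashion, leaving the unbounded one
white. For an orientation \(o\), let \(c_o\) be \(+1\) on the edges which have
a shaded region on their left, and \(-1\) on the others.

\begin{prop}[Lee]
\label{Prop:Lee}
Each \(c_o\) fits exactly one vertex \(v\). The classes
\(\s_o=[\delta_{v,c_o}]\) form a basis of \(H(D)\), and
\(x_p\s_o=c_o(p)\s_o\).
\end{prop}

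\begin{proof}
If \(c\) gives the same color to all four ends at some crossing \(i\), then by
\eqref{Eq:Saddle} \(C_c\) is the cone of an isomorphism from its part with
\(v_i=0\) to its part with \(v_i=1\), and is acyclic. Otherwise, at most one
resolution of each crossing is compatible with \(c\), and there is one precisely
when the color changes along both strands. So \(C_c=0\) unless the color changes
at every passage through a crossing, in which case \(C_c\) is a line with zero
differential. The shaded side of a strand also changes at every such passage.
Hence these last colorings are exactly the \(c_o\).
\end{proof}

\subsection{Invariance of the generators}
The next statement is all we need to know about Reidemeister moves. It is
proved in section~\ref{Sec:Reid}, directly from the definition of \(C(D)\).

\begin{prop}
\label{Prop:Reid}
If oriented diagrams \(D\) and \(D'\) differ by a Reidemeister move in a disk
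\(B\), there is a filtered isomorphism \(\rho\colon H(D)\to H(D')\) which
commutes with \(x_p\) for every \(p\) outside \(B\).
\end{prop}

\begin{cor}
\label{Cor:Gen}
Any such \(\rho\) sends \(\s_o\) to a nonzero multiple of \(\s_{o'}\), where
\(o'\) is the orientation of \(D'\) which agrees with \(o\) outside \(B\).
\end{cor}

\begin{proof}
The class \(\rho(\s_o)\) is nonzero, and \(x_p\) acts on it by \(c_o(p)\) for
all \(p\) outside \(B\). The two shadings agree outside \(B\), so by
Proposition~\ref{Prop:Lee} its expansion involves only orientations which agree
with \(o\) there. Every component of the link leaves \(B\), so \(o'\) is the
only one.
\end{proof}

\section{Definition of the Invariant}
\label{Sec:Def}

Let \(D\) be a diagram of a knot \(K\), so that \(H(D)\) has dimension two. Let
\(\smin(K)\) and \(\smax(K)\) be the least and greatest values of \(q\) on its
nonzero elements. By Proposition~\ref{Prop:Reid} and Reidemeister's theorem,
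they depend only on \(K\).

\begin{lem}
\(\smax(K)-\smin(K)=2\).
\end{lem}

\begin{proof}
Since \(d\) preserves \(q\) modulo \(4\), the filtered space \(H(D)\) is a direct
sum of four pieces \(H_j\), one for each residue. The involution \(x_p\) changes
the grading of each monomial by \(\pm2\), so it has degree \(-2\) and exchanges
\(H_j\) with \(H_{j+2}\). The nonzero pieces are therefore two lines, spanned by
some \(z\) and by \(x_pz\), and the values of \(q\) on \(H(D)\) are \(q(z)\) and
\(q(x_pz)\). Their difference is congruent to \(2\) modulo \(4\) and has
absolute value at most \(2\).
\end{proof}

\begin{dfn}[\cite{Ras}]
\(s(K)\) is the common value of \(\smin(K)+1\) and \(\smax(K)-1\).
\end{dfn}

\noindent The homology of a round circle has basis \(1,x\) in gradings \(1,-1\),
so \(s\) vanishes on the unknot.

\section{Cobordisms}
\label{Sec:Cob}

\subsection{Movies}
We use the following standard consequence of Morse theory and Reidemeister's
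theorem (see \cite{CS}). After an isotopy, a smooth link cobordism
\(S\subset\R^3\times[0,1]\) is described by a sequence of diagrams
\(D_0,\dots,D_N\). Up to planar isotopy, each is obtained from the previous one
by a \emph{move} inside a disk: a Reidemeister move, the birth or death of a
circle, or a saddle. We give these moves the \emph{weights} \(0,1,1,-1\)
respectively, so the weights add up to \(\chi(S)\). We assume \(S\) is
orientable, and use one fixed orientation of it to orient all the \(D_i\).

Call orientations of two consecutive diagrams \emph{compatible} if they agree
outside the disk of the move. This holds exactly when they are induced by an
orientation of the piece of \(S\) between the diagrams, and that orientation is
then unique. Hence orientations of \(S\) correspond bijectively to sequences
\((o_0,\dots,o_N)\) in which consecutive terms are compatible.

\subsection{Induced maps}

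\begin{prop}
\label{Prop:Move}
For each move from \(D\) to \(D'\) there is a map \(\phi\colon H(D)\to H(D')\),
of degree equal to the weight of the move, such that the coefficient of
\(\s_{o'}\) in \(\phi(\s_o)\) is nonzero if and only if \(o\) and \(o'\) are
compatible.
\end{prop}

\begin{proof}
For a Reidemeister move, take \(\rho\) and use Corollary~\ref{Cor:Gen}. For the
other moves, apply the birth, death or saddle map at every vertex. This is a
chain map, and it has the stated degree by the formula for \(q\), since
\(n_\pm\) do not change.

The indicator functions of the two colors of a circle are \((1\pm x)/2\). Their
sum is \(1\), so a birth sends \(\s_o\) to the sum of the two compatible
generators. A death sends \(\s_o\) to \(\pm\frac12\) times the compatible
generator. The two arcs of a saddle face a common region, so \(c_o\) gives them
the same color exactly when they point in opposite directions. This is also the
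condition for a compatible \(o'\) to exist. By the calculation
\eqref{Eq:Saddle}, \(\phi(\s_o)\) is a nonzero multiple of \(\s_{o'}\) in that
case, and is zero otherwise.
\end{proof}

\subsection{The genus bound}

\begin{proof}[Proof of Theorem~\ref{Thm:Cob}]
Choose a movie for the cobordism \(S\), and let
\(\Phi\colon H(D_0)\to H(D_N)\) be the composite of the maps in
Proposition~\ref{Prop:Move}. It has degree \(\chi(S)=-2g\). By matrix
multiplication, the coefficient of \(\s_{o_N}\) in \(\Phi(\s_{o_0})\) is a sum
with one nonzero term for each orientation of \(S\) inducing \(o_0\) and
\(o_N\). There are just two orientations of \(S\), and they differ at both ends.
So the \(2\times2\) matrix of \(\Phi\) has exactly one nonzero entry in each row
and column, and \(\Phi\) is invertible. Applying it to a class with
\(q=\smax(K_0)\) gives
\[
\smax(K_1)\geq\smax(K_0)-2g.
\]
Running the movie backwards gives the same inequality with \(K_0\) and \(K_1\)
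exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take a connected orientable surface of genus \(g_*(K)\) in \(B^4\) bounded by
\(K\), and delete a small ball around an interior point of it. The result is a
cobordism in \(S^3\times[0,1]\) between \(K\) and the unknot. By general position
it misses \(\{\infty\}\times[0,1]\), so Theorem~\ref{Thm:Cob} applies.
\end{proof}

\section{Positive Knots}
\label{Sec:Pos}

Suppose \(K\) has a diagram with \(n\) crossings, all positive, and \(k\) Seifert
circles. These circles form the resolution at \(v=0\), so \(D_v\) has at most
\(k+|v|\) circles. Every monomial in \(C(D)\) therefore has \(q\geq n-k\), and
\(s(K)\geq n-k+1\). The surface produced by Seifert's algorithm has genus
\((n-k+1)/2\), so Theorem~\ref{Thm:Main} gives
\[
n-k+1\leq s(K)\leq 2g_*(K)\leq n-k+1.
\]
The usual \(a\)-strand braid diagram of \(T_{a,b}\) has \(n=(a-1)b\) and
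\(k=a\). This proves Corollary~\ref{Cor:Milnor}.

\section{The Reidemeister Moves}
\label{Sec:Reid}

It remains to prove Proposition~\ref{Prop:Reid}. Call a filtered complex
\emph{trivial} if every \(F^j\) is acyclic. An example is the cone of \(\pm\) the
identity map between two copies of a filtered complex. If \(M\subset C\) is a
subcomplex, then \(0\to M\to C\to C/M\to0\) is exact on each \(F^j\). So if one of
\(M\) and \(C/M\) is trivial, the map between the other two complexes is a
quasi-isomorphism on each \(F^j\), and induces a filtered isomorphism on
homology. Thus we may \emph{cancel} trivial subcomplexes and trivial quotients.

For a tangle \(T\) in \(B\), write \(\br{T}\) for the complex of the diagram which
is \(T\) inside \(B\) and \(D\) outside. Number the crossings in \(B\) first. Then
\(\br{T}\) is the total complex of a cube with vertices \(\br{T_u}\{|u|\}\), where
\(T_u\) runs over the resolutions of \(T\). If \(T_u\) contains a circle with
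variable \(x\), then
\[
\br{T_u}=1P\oplus xP\cong P\{1\}\oplus P\{-1\},
\]
where \(P\) is the complex with that circle erased. For saddles between this
circle and an arc, the definition of \(\mu\) shows that
\begin{equation}
\label{Eq:Cancel}
\begin{aligned}
&\text{the merge } 1P\oplus xP\to P \text{ is the identity on } 1P,\\
&\text{the split } P\to 1P\oplus xP \text{ is } f\mapsto xf \text{ modulo } 1P.
\end{aligned}
\end{equation}
Once the shifts by \(|u|\) are included, the resulting isomorphisms \(1P\to P\)
and \(P\to xP\) preserve \(q\), so their cones are trivial.

\begin{proof}[Proof of Proposition~\ref{Prop:Reid}]
For \(p\) outside \(B\), the operator \(x_p\) preserves each summand displayed
below, and acts in the same way on all copies of \(P\). It therefore commutes
with every inclusion, projection and identification that we use.

\smallskip
\noindent\emph{Reidemeister I.} Let \(D'\) be \(D\) with a curl added, and let
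\(P=\br{D}\). For a positive curl, \(\br{D'}\) is \(1P\oplus xP\to P\). Canceling
the subcomplex \(1P\to P\) leaves \(xP\cong\br{D}\{-1\}\). For a negative curl,
\(\br{D'}\) is \(P\to1P\oplus xP\). Canceling the quotient \(P\to xP\) leaves
\(1P\), which lies at \(|u|=1\) and so is \(\br{D}\{2\}\). In both cases the change
in \(n_+-2n_-\) undoes the shift.

\smallskip
\noindent\emph{Reidemeister II.} We use braid notation for unoriented tangles.
Let \(I\) be the identity tangle, and let \(e_i\) have a cup and a cap in
positions \(i,i+1\). Let \(\sigma_i\) be the crossing with \(0\)-resolution \(I\)
and \(1\)-resolution \(e_i\). With \(P=\br{e_1}\), the complex
\(\br{\sigma_1\sigma_1^{-1}}\) is
\[
P\longrightarrow \br{I}\oplus 1P\oplus xP\longrightarrow P.
\]
Cancel the subcomplex \(1P\to P\), and then the quotient \(P\to xP\). This leaves
\(\br{I}\{1\}\), and the two new crossings contribute \(-1\) to \(n_+-2n_-\).

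\smallskip
\noindent\emph{Reidemeister III.} Up to rotation, this move exchanges either
\(\alpha=\sigma_1\sigma_2\sigma_1\) with \(\beta=\sigma_2\sigma_1\sigma_2\), or
\(\alpha^{-1}\) with \(\beta^{-1}\). The second version follows from the first and
moves of type II inside \(B\), by way of \(\alpha^{-1}\beta\beta^{-1}\) and
\(\alpha^{-1}\alpha\beta^{-1}\). Since \(n_\pm\) do not change, it suffices to
compare \(\br{\alpha}\) with \(\br{\beta}\).

Again put \(P=\br{e_1}\). As \(e_1e_2e_1\) is isotopic to \(e_1\), the cube of
\(\alpha\) has vertices
\[
\begin{array}{c|ccc|ccc|c}
000&100&010&001&110&101&011&111\\ \hline
\rule{0pt}{11pt}\br{I}&P&\br{e_2}&P&\br{e_1e_2}&1P\oplus xP&\br{e_2e_1}&P
\end{array}
\]
Cancel the subcomplex \(1P\to P\) on the edge from \(101\) to \(111\). By
\eqref{Eq:Cancel}, what remains is
\begin{gather*}
\br{I}\longrightarrow P\oplus\br{e_2}\oplus P\longrightarrow
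\br{e_1e_2}\oplus xP\oplus\br{e_2e_1},\\
z\mapsto(\mu z,\mu z,\mu z),\qquad
(a,b,a')\mapsto\bigl(\mu b-\mu a,\ x(a'-a),\ \mu a'-\mu b\bigr).
\end{gather*}
Here each \(\mu\) is determined by its source and target tangles: it is the
saddle joining the two arcs of the source which are absent from the target. The
elements with \(a=a'\) and with no component in \(xP\) form a subcomplex. In the
coordinate \(a'-a\), the quotient by it is the trivial complex \(P\to xP\).
Canceling this quotient leaves
\begin{gather*}
\br{I}\longrightarrow\bigl(\br{e_1}\oplus\br{e_2}\bigr)\{1\}\longrightarrow
\bigl(\br{e_1e_2}\oplus\br{e_2e_1}\bigr)\{2\},\\
z\mapsto(\mu z,\mu z),\qquad (a,b)\mapsto(\mu b-\mu a,\ \mu a-\mu b).
\end{gather*}
This description is unchanged when the subscripts \(1\) and \(2\) are
interchanged. The same two cancellations therefore reduce \(\br{\beta}\) to the
same filtered complex.
\end{proof}

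\end{document}
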